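\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cond}{Condition}

\begin{document}

\title{Completeness of quasi-normal modes in the whole space for plasmonic resonators: the full Maxwell equations}
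\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-normal modes of an optical resonator are generally held to be incomplete outside the resonator. We prove that for a metallic particle they span the exterior fields. The particle has an arbitrary Lipschitz shape and need not be small. For a Drude--Lorentz metal with at least one Lorentz term and moderate damping, and for all sizes outside a discrete set, we show that every scattered field $(E,H)$ is a limit of finite sums of modes on every bounded subset of $\R^3$, inside and outside the particle at once. If the relative permittivity tends to one at high frequency, the field is the sum of a modal series with brackets. The Lorentz term is necessary: completeness in the whole space fails for a Drude ball. Outside the particle no restriction on size or damping is needed, and the pure Drude model is allowed. There the field scattered from a pulse is the sum of a modal series with brackets for all times, with no remainder.
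\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q61, 35B34, 35P10, 47A56.

\noindent\textbf{Keywords.} plasmonic resonance, quasi-normal modes, completeness, dispersive scatterer, time domain expansion.

\section{Introduction}

\subsection{Position of the problem}

The \emph{quasi-normal modes} of a scatterer are the outgoing solutions of the source-free Maxwell equations at complex frequencies. Much of computational nano-photonics rests on writing a scattered field as a superposition of these modes. Ammari, Millien and Vanel \cite{AMV} obtained an approximation by finitely many modes for the low-frequency part of the field scattered by a small, strictly convex Drude particle. They pointed out that a more basic question was open: is the linear span of the modes dense?

The accepted answer is that the modes are complete inside the resonator and incomplete outside; see the review \cite{Sauvan} and the recent paper \cite{TZL}. According to these references, the interior statement has been proved for slabs and spheres \cite{LLY,LP}, but not for general shapes. The exterior statement comes from the exponential growth of the modes, which makes the Mittag-Leffler series of the Green's function diverge away from the scatterer. For a potential supported in $[0,a]$ on the half-line, completeness indeed stops at the finite distance $2a$ \cite{Regge}.

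Several remedies have been developed. One can add the modes of a perfectly matched layer \cite{YFL} or those of a virtual gap around the resonator \cite{SzLM}. For slabs and spheres one can also multiply the modes by causal factors that depend on the position \cite{AG,Colom}. All of these enlarge or modify the family of modes.

We show that for metals the unmodified family already spans the fields in the whole space. The reason is that resonances accumulate at the poles of the permittivity. These \emph{pole modes} are well known in computations \cite{ML,SLM,YFL}, and dispersion is known to make modal expansions non-unique \cite{GLD}. The closest mathematical work that we know is that of Engstr\"om and Torshage \cite{ET}. They prove accumulation of eigenvalues at the poles of a class of rational operator functions, and completeness of the corresponding root vectors in the Hilbert space on which these functions act. The exterior question is different, because outside the particle the modes solve the background equation at frequencies that remain bounded.

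\subsection{Main contributions}

The main result is Theorem~\ref{theo:main}. For a Drude--Lorentz particle of any Lipschitz shape, under two explicit conditions, the modes are dense in the space of all fields $(E,H)$ that currents in the particle can radiate. The topology is that of $L^2_{\rm loc}(\R^3)$. Their electric parts are dense among all fields whose charges lie on the boundary and have zero total on each component. The pole modes and finitely many others suffice. In particular, no continuum has to be added for a particle with edges and corners. Proposition~\ref{prop:ball} shows that the theorem is false without a Lorentz term.

Theorem~\ref{theo:time} concerns the exterior of the particle. It has no restriction on shape, size or material parameters, and it covers the Drude model of \cite{AMV}. It expresses the whole scattered field, at all times, as a series of modes.

The proofs are by duality. A source orthogonal to the modes produces a field without poles. The classical method of Keldysh \cite{Keldysh}, which combines estimates on rays with the Phragm\'en--Lindel\"of principle, shows that this field is holomorphic even at the poles of the permittivity $\varepsilon$. The main new step is to compare the frequencies $\omega$ that give the same value $z$ of $\omega^2\varepsilon(\omega)$. (The branches of this dispersion relation are studied in \cite{CJR} for a homogeneous medium.) We find a linear relation between the interior fields at these frequencies, and continue it along the dispersion curve. This produces an entire function of $z$, to which Liouville's theorem applies.

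Our series are obtained by approximation. Their coefficients are not claimed to be the residues of the field, and nothing here contradicts the divergence of the Mittag-Leffler series.

\section{Maxwell's equations for a metallic resonator}

\subsection{Problem geometry}

The particle is $D=x_0+\delta B$, where $\delta>0$ and $B\subset\R^3$ is a non-empty bounded Lipschitz open set. It may have several components, but $D^e=\R^3\setminus\overline D$ is connected. The media are non-magnetic, and the speed of light in the background is $1$. The relative permittivity of the particle is
\begin{equation}\label{eq:eps}
\varepsilon(\omega)=\varepsilon_\infty-\frac{a_0}{\omega^2+i\Gamma_0\omega}-\sum_{j=1}^J\frac{a_j}{\omega^2+i\Gamma_j\omega-\omega_j^2}.
\end{equation}
All the parameters are positive. For $j\ge1$ we assume that $\Gamma_j<2\omega_j$ and that the pairs $(\omega_j,\Gamma_j)$ are distinct. The case $J=0$ is the Drude model.

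Let $\cP$ be the set of non-zero poles of $\varepsilon$. It consists of the \emph{Drude pole} $p_0=-i\Gamma_0$ and the $2J$ \emph{Lorentz poles} $\pm(\omega_j^2-\Gamma_j^2/4)^{1/2}-i\Gamma_j/2$, all simple. A term-by-term check gives
\begin{equation}\label{eq:passive}
\Im\big(\omega\varepsilon(\omega)\big)>0\qquad\text{for }\Im\omega\ge0,\ \omega\neq0.
\end{equation}
We set
\[
\chi=\varepsilon-1,\qquad \gamma=-1/\chi,\qquad \kappa(\omega)=\omega^2\varepsilon(\omega).
\]
Both $\gamma$ and $1/\kappa$ are local coordinates at each point of $\cP$.

\subsection{Formulation}

Fields are $\C^3$-valued, and fields on $D$ are extended by zero. We write $(a,b)=\int a\cdot b$ and $\langle a,b\rangle=(a,\overline b)$. The $L^2$ norm is $\|\cdot\|$, and the norm of $H^s(\R^3)$ is $|\cdot|_s$.

Let $g^\omega(x)=e^{i\omega|x|}/(4\pi|x|)$. The outgoing electric and magnetic fields of a compactly supported polarisation $q$ are
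\[
\cG^\omega q=(\omega^2+\nabla\nabla\cdot)(g^\omega*q),\qquad \cH^\omega q=-i\omega\curl(g^\omega*q).
\]
These operators map $L^2_{\rm comp}$ to $L^2_{\rm loc}$. They are entire in $\omega$ and symmetric for $(\cdot,\cdot)$. Since $\cG^\omega q+q=\curl\curl(g^\omega*q)$, we have
\begin{equation}\label{eq:G}
(\curl\curl-\omega^2)\cG^\omega q=\omega^2q,\qquad \nabla\cdot(\cG^\omega q+q)=0.
\end{equation}
For real $\omega$, writing $g^\omega-g^{-\omega}$ as an integral of plane waves gives
\begin{equation}\label{eq:plane}
(\cG^\omega-\cG^{-\omega})q(x)=\frac{i\omega^3}{8\pi^2}\int_{S^2}e^{i\omega x\cdot\theta}(I-\theta\theta^\top)\widehat q(\omega\theta)\dd\theta .
\end{equation}

\begin{definition}
Let $X=\{e\in L^2(D):\nabla\cdot e=0\text{ in }D\}$.
\begin{itemize}
\item The space $\cS$ of \emph{radiated fields} is the closed span in $L^2_{\rm loc}(\R^3)\times L^2_{\rm loc}(\R^3)$ of the pairs $(\cG^\omega q,\cH^\omega q)$, with $\omega\in\C$ and $q\in X$.
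\item The space $\cE$ consists of the fields $E\in L^2_{\rm loc}(\R^3)$ such that $\nabla\cdot E=0$ in $D$ and $(E,\nabla\phi)=0$ for every $\phi\in H^1_{\rm comp}(\R^3)$ that is locally constant in $D$.
\end{itemize}
\end{definition}

Thus $E\in\cE$ means that $E$ is divergence-free off $\partial D$ and that each component of the particle is neutral. No wave equation or radiation condition is imposed. By \eqref{eq:G}, the electric part of every element of $\cS$ lies in $\cE$.

\subsection{Volume integral equation}

Let $\cT^\omega e=-(\cG^\omega e)|_D$. By \eqref{eq:G}, this operator maps $X$ to $X$ and is injective for $\omega\ne0$. Its adjoint is $\cT^{-\overline\omega}$. For an incident field $E^{\rm in}$ with sources outside $\overline D$, the total field $u$ in $D$ solves the Lippmann--Schwinger equation
\[
L(\omega)u=E^{\rm in}|_D,\qquad L(\omega)=I+\chi(\omega)\cT^\omega=\gamma(\omega)^{-1}\big(\gamma(\omega)-\cT^\omega\big)\quad\text{on }X.
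\]
The scattered field is $(\cG^\omega q,\cH^\omega q)$ with $q=\chi u$, so it belongs to $\cS$. For $u\in X$ we have $(\Delta+\omega^2)\cT^\omega u=\omega^2u$ in $D$. Hence
\begin{equation}\label{eq:interior}
L(\omega)u=h\quad\Longrightarrow\quad(\Delta+\kappa(\omega))u=(\Delta+\omega^2)h\quad\text{in }D.
\end{equation}

\section{Resonances and modes}

\subsection{The static operator}

We have the orthogonal decomposition $X=X_0\oplus W$. Here $X_0$ consists of the fields whose extension by zero is divergence-free in $\R^3$, and $W$ consists of the gradients of harmonic functions in $H^1(D)$. We write $e=e_0+e_1$ accordingly. The next lemma is proved in Appendix~\ref{app:operators}. For its first part see also \cite{FP,CDS}.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(a)] The self-adjoint operator $\cT^0$ vanishes on $X_0$, and $\alpha\le\cT^0\le1-\alpha$ on $W$ for some $\alpha\in(0,1/2)$.
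\item[(b)] We have $\cT^\omega=\cT^0-\omega^2C(\omega)$, where $C$ is entire with values in the Hilbert--Schmidt operators. Locally uniformly in $\omega$, for $e\in X$ and $b\in X_0$,
\begin{equation}\label{eq:C}
\|C(\omega)e\|\le c|e|_{-2},\qquad
\big|\langle C(\omega)e,b\rangle-\langle e_0,b\rangle_{H^{-1}}\big|\le c\big(|e_0|_{-2}+\|e_1\|\big)|b|_{-2}.
\end{equation}
Moreover $\langle C(\omega)e,b\rangle=\langle g^\omega*e,b\rangle$.
\end{enumerate}
\end{lemma}

Let $\Sigma=\{\omega:\gamma(\omega)\in[\alpha,1-\alpha]\}$. This is a compact union of arcs on which $\varepsilon<0$. By \eqref{eq:passive} it lies in the open lower half-plane.

\begin{proposition}\label{prop:mero}
The function $L^{-1}$ is meromorphic in $\C\setminus(\Sigma\cup\cP)$, with principal parts of finite rank. It is holomorphic at $0$, where its value is the orthogonal projection onto $X_0$.
\end{proposition}

\begin{proof}
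Off $\Sigma\cup\cP\cup\{0\}$ the operator $I+\chi\cT^0$ is invertible, and
\begin{equation}\label{eq:K}
L=(I+\chi\cT^0)(I+K),\qquad K(\omega)=-\omega^2\chi\,(I+\chi\cT^0)^{-1}C(\omega).
\end{equation}
As $\omega\to0$ we have $\chi\to\infty$ and $\omega^2\chi\to0$. So $(I+\chi\cT^0)^{-1}$ tends to the projection onto $X_0$, and $K\to0$. This proves the second claim.

The point $0$ lies in the unbounded component of $\C\setminus\Sigma$. The rational function $\varepsilon$ maps each bounded component onto the complement of a negative interval in the Riemann sphere. Such a component therefore contains a point where $\varepsilon=1$ and $L=I$. The analytic Fredholm theorem now applies in every component.
\end{proof}

\subsection{Quasi-normal modes}

\begin{definition}
A \emph{resonance} is a pole $\Omega$ of $L^{-1}$ in $\C\setminus(\Sigma\cup\cP)$. The \emph{modes} at $\Omega$ are the elements of the finite-dimensional space
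\[
\cM(\Omega)=\Big\{\Res_{\omega=\Omega}\,(\cG^\omega,\cH^\omega)L(\omega)^{-1}a(\omega)\ :\ a\text{ an $X$-valued polynomial}\Big\}\subset\cS .
\]
\end{definition}

If the pole is simple, the modes are the pairs $(E,H)=(\cG^\Omega q,\cH^\Omega q)$ with $L(\Omega)q=0$. They are the outgoing solutions of
\[
\curl E=i\Omega H,\qquad \curl H=-i\Omega\big(1+\chi(\Omega)1_D\big)E\qquad\text{in }\R^3,
\]
that is, the usual quasi-normal modes. At a multiple pole the associated modes are included. We shall not need any modes with frequency on $\Sigma$.

Every continuous linear functional on $\cS$ has the form
\begin{equation}\label{eq:ell}
\ell(E,H)=(f,E)+(f',H),\qquad f,f'\in L^2_{\rm comp}(\R^3).
\end{equation}
The same holds on $\cE$, with $f'=0$. Subtracting an element of $\nabla H^1_0(D)$ from $f$ does not change $\ell$, so we always assume that $f|_D\in X$.

\begin{lemma}\label{lem:dual}
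Let $h(\omega)=(\cG^\omega f+\cH^\omega f')|_D\in X$.
\begin{enumerate}
\item[(a)] The functional $\ell$ vanishes on $\cM(\Omega)$ if and only if $L^{-1}h$ is holomorphic at $\Omega$.
\item[(b)] If $h\equiv0$, then $\ell$ vanishes on $\cS$. If moreover $f'=0$, then $(f,E)=0$ for all $E\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, $\ell(\cG^\omega q,\cH^\omega q)=(h(\omega),q)$. So the value of $\ell$ on a mode is $\Res\,(L^{-1}h,a)$. This gives (a) and the first part of (b).

Suppose that $\cG^\omega f=0$ in $D$ for all $\omega$. The function \eqref{eq:plane} with $q=f$ is real-analytic and vanishes in $D$, hence everywhere. Thus $\xi\times\widehat f(\xi)=0$ for all $\xi$, and $f=\nabla\phi$ with $\phi\in H^1_{\rm comp}(\R^3)$. Then $\cG^\omega f=-f$, so $\nabla\phi=0$ in $D$. By definition, $f$ annihilates $\cE$.
\end{proof}

We say that $F=\sum_nF_n$ \emph{with brackets} if $\sum_{n\le N_k}F_n\to F$ for some sequence $N_1<N_2<\cdots$.

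\begin{lemma}\label{lem:series}
Let $M_1,M_2,\dots$ be finite-dimensional subspaces of a Fr\'echet space, and let $Z_N$ be the closed span of the $M_n$ with $n>N$. If $Z_N$ is independent of $N$ for $N\ge N_1$, then every $F\in Z_0$ is the sum with brackets of a series $\sum F_n$ with $F_n\in M_n$.
\end{lemma}

\begin{proof}
The space $M_1+\dots+M_{N_1}+Z_{N_1}$ is closed, so it equals $Z_0$. Choose $F_1,\dots,F_{N_1}$ so that the remainder lies in $Z_{N_1}$. Suppose that $F-\sum_{n\le N_k}F_n\in Z_{N_1}=Z_{N_k}$. Approximate it within $1/k$, in an invariant metric, by a sum $\sum_{N_k<n\le N_{k+1}}F_n$. The new remainder is again in $Z_{N_1}$, and we continue by induction.
\end{proof}

\section{The resolvent near the poles of the permittivity}

\subsection{Preliminary results}

At a pole of $\varepsilon$ the particle behaves like a perfect conductor. Let $Y_0$ be the closure of $X_0$ in $H^{-1}(\R^3)$, and define
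\[
\cZ(D)=\{\omega\ne0:\ \cG^\omega j=0\text{ in }D\text{ for some non-zero }j\in Y_0+W\}.
\]
By \eqref{eq:G}, such a $j$ is supported on $\partial D$, and $\cG^\omega j$ is a non-zero outgoing field in $H_{\rm loc}(\curl)$ that vanishes in $D$. So every point of $\cZ(D)$ is a scattering resonance of the perfectly conducting obstacle $D$. Clearly $\cZ(D)=\delta^{-1}\cZ(B)$.

\begin{lemma}\label{lem:Z}
The set $\cZ(D)$ has no accumulation point in $\C$.
\end{lemma}

\begin{proof}
On the Hilbert space $Y_0\times W$, let $N(\omega)$ be the operator of the form
\[
\big((j_0,j_1),(b_0,b_1)\big)\mapsto\langle C(\omega)j,b_0\rangle+\langle\cT^0j_1-\omega^2C(\omega)j,b_1\rangle,\qquad j=j_0+j_1 .
\]
It is entire in $\omega$, and it is not injective when $\omega\in\cZ(D)$. By \eqref{eq:C} and Rellich's theorem it is a compact perturbation of the isomorphism $I\oplus\cT^0|_W$. If $N(0)(j_0,j_1)=0$, then $j_1=0$. Then $\langle g^0*j_0,j_0\rangle=0$, so $j_0=0$. Thus $N(0)$ is invertible, and the analytic Fredholm theorem gives the result.
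\end{proof}

The following condition is used only for the Lorentz poles.

\begin{cond}\label{cond:pec}
No Lorentz pole belongs to $\cZ(D)$.
\end{cond}

By Lemma~\ref{lem:Z}, for a given shape and material this excludes only finitely many sizes $\delta$ in each bounded interval. In particular it holds for all small particles.

\begin{lemma}\label{lem:sector}
Let $p\in\cP$ and $0<\theta<\pi/2$. Near $p$, the operator $L(\omega)$ has a uniformly bounded inverse in the following regions:
\begin{enumerate}
\item[(a)] $\theta\le|\arg\kappa(\omega)|\le\pi-\theta$, if $p=p_0$;
\item[(b)] $\theta\le|\arg\kappa(\omega)|\le\pi$, if $p\notin\cZ(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT=\cT^p$, and note that $\kappa\sim-p^2/\gamma$ as $\omega\to p$. We first prove that
\begin{equation}\label{eq:ray}
\|\gamma(\gamma-\cT)^{-1}\|\le c
\end{equation}
in the stated region. In case (a) this holds because $\cT$ is self-adjoint and $|\gamma|\le c|\Im\gamma|$.

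In case (b), let $(\gamma-\cT)e=\gamma h$. Projecting onto $W$ and using Lemma~\ref{lem:static}, we get
\[
\|e_1\|\le c\big(|e|_{-2}+|\gamma|\|h\|\big).
\]
Pairing with $e_0$ gives $\gamma\|e_0\|^2+p^2\langle C(p)e,e_0\rangle=\gamma\langle h,e_0\rangle$. The argument of $\gamma/p^2$ stays away from $\pi$, so $|\gamma x+p^2y|\ge c^{-1}(|\gamma|x+y)$ for $x,y\ge0$. With \eqref{eq:C} and $|e_0|_{-2}\le|e|_{-2}+\|e_1\|$, we obtain
\begin{equation}\label{eq:garding}
|\gamma|\|e\|^2+|e_0|_{-1}^2+\|e_1\|^2\le c\big(|\gamma|\|h\|^2+|e|_{-2}^2\big).
\end{equation}

We claim that $|e|_{-2}^2\le c|\gamma|\|h\|^2$ for small $\gamma$. Otherwise there is a sequence of solutions with $\gamma\to0$, $|e|_{-2}=1$ and $|\gamma|\|h\|^2\to0$. By \eqref{eq:garding}, along a subsequence $e_0$ converges weakly in $Y_0$ and $e_1$ converges weakly in $W$. Hence $e$ converges in $H^{-2}$ to some $j\in Y_0+W$ with $|j|_{-2}=1$. By \eqref{eq:garding} again, $\cT e=\gamma(e-h)\to0$ in $L^2(D)$. So $\cG^pj=0$ in $D$, contrary to $p\notin\cZ(D)$.

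The claim and \eqref{eq:garding} give $\|e\|\le c\|h\|$. Since $\gamma-\cT$ is Fredholm of index zero, \eqref{eq:ray} follows.

Next, $\gamma(\gamma-\cT)^{-1}\cT=\gamma^2(\gamma-\cT)^{-1}-\gamma\to0$. The range of $\cT$ is dense, because its adjoint is injective. So $\gamma(\gamma-\cT)^{-1}\to0$ strongly. The operator $C_1(\omega)=(\cT^\omega-\cT)/\gamma(\omega)$ converges in norm to a compact operator as $\omega\to p$. Therefore $\gamma(\gamma-\cT)^{-1}C_1(\omega)\to0$ in norm, and
\[
L(\omega)^{-1}=\big(I-\gamma(\gamma-\cT)^{-1}C_1(\omega)\big)^{-1}\gamma(\gamma-\cT)^{-1}
\]
is bounded.
\end{proof}

\begin{lemma}\label{lem:imag}
The resonances close enough to $p_0$ are purely imaginary, and they are simple poles of $L^{-1}$.
\end{lemma}

\begin{proof}
Let $\Omega_k\to p_0$, and let $e^k$ be any unit vectors with $L(\Omega_k)e^k=0$. Then $\cT^{p_0}e^k\to0$. As $\cT^{p_0}$ is injective, $e^k\to0$ weakly. Set $Q(\omega)=\gamma(\omega)-\cT^\omega$ and $F_k(\omega)=\langle Q(\omega)e^k,e^k\rangle$. Since $\partial_\omega\cT^\omega$ is compact, $F_k'\to\gamma'$ uniformly near $p_0$. As $\gamma'(p_0)\neq0$, the function $F_k$ is injective on a fixed disc about $p_0$ for large $k$. It vanishes at $\Omega_k$ and satisfies $F_k(-\overline\omega)=\overline{F_k(\omega)}$. Hence $\Omega_k=-\overline{\Omega_k}$.

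If the pole $\Omega_k$ is multiple, the two leading Laurent coefficients of $Q^{-1}$ provide a unit vector $e^k\in\ker Q(\Omega_k)$ with $Q'(\Omega_k)e^k$ in the range of $Q(\Omega_k)$. Since $Q(\Omega_k)$ is self-adjoint, this gives $F_k'(\Omega_k)=0$. That is impossible for large $k$.
\end{proof}

\subsection{Removal of the singularity}

\begin{proposition}\label{prop:remove}
Let $p\in\cP$, with $p=p_0$ or $p\notin\cZ(D)$. Let $h$ be $X$-valued and holomorphic near $p$. If $u=L^{-1}h$ has no pole in a punctured neighbourhood of $p$, then $u$ is holomorphic at $p$.
\end{proposition}

\begin{proof}
We use the variable $\lambda=\kappa(\omega)$, which ranges over a neighbourhood of infinity. In \eqref{eq:K}, the operator $(I+\chi\cT^0)^{-1}$ is bounded and $\|K\|_{HS}\le c|\lambda|$. Let $d=\det_2(I+K)$, which is not identically zero. Carleman's inequalities \cite[Section XI.6]{DS} state that
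\[
|d|\le e^{\|K\|_{HS}^2/2},\qquad\|d\,(I+K)^{-1}\|\le e^{(1+\|K\|_{HS}^2)/2}.
\]
Thus $|d|+\|du\|\le e^{c|\lambda|^2}$.

Divide $d$ by a Weierstrass product with the same large zeros and by a power of $\lambda$, and split the Laurent series of the logarithm of the quotient. This gives $d=\lambda^md_1d_2$, where $d_1$ is entire and $d_2$ is holomorphic and non-zero at infinity. The function $d_1$ has order at most $2$. By the minimum modulus theorem \cite[Chapter I]{Levin}, for every large $r$ there is a circle $|\lambda|=r'\in[r,2r]$ on which $|d_1|\ge e^{-r^3}$. The maximum principle between these circles yields $\|u\|\le e^{c|\lambda|^3}$.

By Lemma~\ref{lem:sector} with $\theta=\pi/8$, the function $u$ is bounded outside two sectors of opening $\pi/4<\pi/3$. By the Phragm\'en--Lindel\"of principle it is bounded in these sectors too. So the singularity is removable.
\end{proof}

\begin{lemma}\label{lem:rigid}
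Let $w$ be an $L^2(D)$-valued function, holomorphic at $z=\infty$, such that $(\Delta+z)w(z)=0$ in $D$. Then $w=0$.
\end{lemma}

\begin{proof}
If $w=\sum_{n\ge0}w_nz^{-n}$, the equation gives $w_0=0$ and $w_{n+1}=-\Delta w_n$.
\end{proof}

\section{Modal expansion in the whole space}

\subsection{Main result}

In this section we also require the collision rate $\Gamma_0$ to be small compared with the plasma frequency $\sqrt{a_0}$. For gold and silver their ratio is of order $10^{-2}$.

\begin{cond}\label{cond:metal}
$\displaystyle a_0>2\Gamma_0^2\Big(\varepsilon_\infty+\sum_{j=1}^J\frac{a_j\omega_j^2}{(\omega_j^2-\Gamma_j^2/4)^2}\Big).$
\end{cond}

\begin{theorem}[Completeness in the whole space]\label{theo:main}
Let $J\ge1$, and assume Conditions~\ref{cond:pec} and~\ref{cond:metal}.
\begin{enumerate}
\item[(i)] Let $\cU$ be any neighbourhood of $\cP$. The modes with frequency in $\cU$, together with finitely many other modes, span a dense subspace of $\cS$. Their electric parts span a dense subspace of $\cE$.
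\item[(ii)] Assume also that $\varepsilon_\infty=1$. Then there is a sequence of distinct resonances $\Omega_n$, tending to the set $\cP$, such that every $(E,H)\in\cS$ has an expansion
\[
(E,H)=\sum_{n=1}^\infty(E_n,H_n),\qquad(E_n,H_n)\in\cM(\Omega_n),
\]
which converges with brackets in $L^2_{\rm loc}(\R^3)$. Likewise, every $E\in\cE$ is the sum with brackets of a series of electric parts of these modes.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem applies to the field scattered from any incident wave at any real non-zero frequency. One sum of modes approximates both $E$ and $H$, on both sides of $\partial D$, in a ball of any radius. The spaces $\cS$ and $\cE$ cannot be enlarged, since they are closed and contain the modes and their electric parts respectively.
\end{remark}

\subsection{The roots of the dispersion relation}

For $z\in\C$, the equation $\kappa(\omega)=z$ is a polynomial equation of degree $2J+3$ whose leading coefficient does not depend on $z$. We call its solutions, counted with multiplicity, the \emph{roots over $z$}.

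Fix $R_0$ so large that $\kappa(\Sigma)$ and all the finite critical values of $\kappa$ lie in $\{|z|<R_0\}$. Set $V_\infty=\{|z|>R_0\}$. Over $V_\infty$ the roots are distinct. There are $2J+1$ \emph{pole roots} $\zeta_p(z)$, $p\in\cP$, which are holomorphic in $V_\infty\cup\{\infty\}$ and satisfy $\zeta_p(\infty)=p$. The two \emph{large roots} $\pm\sqrt{z/\varepsilon_\infty}+O(|z|^{-1/2})$ range over a connected punctured neighbourhood $\cU_\infty$ of infinity.

\begin{lemma}\label{lem:roots}
Let $J\ge1$, and assume Condition~\ref{cond:metal}.
\begin{enumerate}
\item[(a)] The function $k(s)=\kappa(-is)$ is negative on $(\Gamma_0,\infty)$ and tends to $-\infty$ at both ends. It maps $(-\infty,\Gamma_0)$ onto $\R$ with $k'>0$. Hence $\zeta_*=-ik^{-1}$ extends holomorphically to a neighbourhood of $\R$ as a simple root.
\item[(b)] The set $\kappa(\Sigma)$ does not meet $(-\infty,0]$.
\item[(c)] Over $V_\pm=\{\pm\Im z>0\}$, the number of roots with $\pm\Re\omega<0$ is constant and at least $2$. None of them lies in $\Sigma\cup\{0\}$.
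\item[(d)] Over $V_0=\{|\Re z|<2R_0,\ |\Im z|<\eta\}$, with $\eta$ small, none of the $2J+2$ roots other than $\zeta_*(z)$ lies in $\Sigma\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_j(s)=s^2-\Gamma_js+\omega_j^2\ge\omega_j^2-\Gamma_j^2/4>0$. Then
\[
k(s)=\frac{a_0s}{\Gamma_0-s}-\varepsilon_\infty s^2-\sum_j\frac{a_js^2}{Q_j(s)},\qquad
k'(s)=\frac{a_0\Gamma_0}{(\Gamma_0-s)^2}-2\varepsilon_\infty s-\sum_j\frac{a_js(2\omega_j^2-\Gamma_js)}{Q_j(s)^2}.
\]
So $k'>0$ for $s\le0$, and Condition~\ref{cond:metal} gives $k'>0$ on $(0,\Gamma_0)$. The rest of (a) is clear from the formula for $k$.

On $\Sigma$ we have $\varepsilon<0$ and $\Im\omega<0$. This proves (b), and it shows that
\begin{equation}\label{eq:sign}
\Im\kappa(\omega)=2\varepsilon(\omega)\,\Re\omega\,\Im\omega\quad\text{has the sign of }\Re\omega\text{ for }\omega\in\Sigma.
\end{equation}
Since $\kappa$ is real on the imaginary axis, no root crosses this axis while $z\in V_\pm$. For large imaginary $z$, each side contains $J$ roots near Lorentz poles and one large root. With \eqref{eq:sign} this gives (c).

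Finally, let $z$ be real. By \eqref{eq:sign}, a root in $\Sigma\cup\{0\}$ has the form $-is$. We have $s<\Gamma_0$, because $\varepsilon(-is)>0$ for $s>\Gamma_0$. So this root is the simple root $\zeta_*(z)$. Part (d) follows by continuity of the roots.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $\ell$ be a functional \eqref{eq:ell} that vanishes on all modes with frequency in $\cU$. Let $h$ be as in Lemma~\ref{lem:dual}, and set
\[
v(\omega)=\omega^{-1}L(\omega)^{-1}h(\omega).
\]
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:remove}, the function $v$ is meromorphic in $\C\setminus\Sigma$ and holomorphic near $\cP$. By \eqref{eq:interior},
\begin{equation}\label{eq:v}
(\Delta+\kappa(\omega))v(\omega)=-\omega f+i\curl f'\qquad\text{in }D.
\end{equation}
Dividing by $\kappa$ and letting $\omega\to p$, we see that $v(p)=0$ for all $p\in\cP$.

\paragraph{Step 1: the pole roots.}
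Take three distinct pole roots over $z$, and form the second divided difference
\[
w(z)=v\big[\zeta_p(z),\zeta_{p'}(z),\zeta_{p''}(z)\big].
\]
It is holomorphic at $z=\infty$. The operator in \eqref{eq:v} is $\Delta+z$ at all three roots, and the right-hand side is affine in $\omega$. So $(\Delta+z)w(z)=0$, and Lemma~\ref{lem:rigid} gives $w=0$. Consequently there are $X$-valued functions $A_0,A_1$ such that
\begin{equation}\label{eq:affine}
v(\omega)=A_0(z)+\omega A_1(z)
\end{equation}
at every pole root $\omega$ over $z\in V_\infty$. They are meromorphic in $V_\infty$, holomorphic at infinity, and vanish there.

\paragraph{Step 2: the large roots.}
Fix a large negative $z_0$. By Lemma~\ref{lem:roots}(a), there are $\Gamma_0<s_1<s_2$ such that $\zeta_{p_0}(z_0)=-is_1$ and $-is_2$ is a large root over $z_0$. The other large root is $\zeta_*(z_0)$.

Join $-is_1$ to $-is_2$ by a path close to the imaginary axis that avoids the finitely many points lying over critical values. Its image under $\kappa$ is a loop based at $z_0$, close to a compact subset of $(-\infty,0)$. We continue all the roots along this loop. By Lemma~\ref{lem:roots}(b) they stay outside $\Sigma$, and at the end they are permuted. The root $\zeta_{p_0}$ becomes the large root through $-is_2$, by construction. The other large root $\zeta_*$ returns to itself, since it is single-valued near $\R$. Hence all the other pole roots become pole roots.

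Now continue the identity $v[\zeta_{p_0},\zeta_p,\zeta_{p'}]=0$ along the loop, where $p$ and $p'$ are two Lorentz poles. It becomes the same identity for one large root and two pole roots. Thus $v(\omega)=A_0(\kappa(\omega))+\omega A_1(\kappa(\omega))$ near $-is_2$, and therefore in the connected set $\cU_\infty$. So \eqref{eq:affine} holds at \emph{all} the roots over $V_\infty$.

\paragraph{Step 3: continuation to the plane.}
Let $V$ be one of $V_+,V_-,V_0$. Call \emph{nodes} the $m\ge2$ roots over $z\in V$ selected in Lemma~\ref{lem:roots}(c) or (d). They never meet the other roots, so they are the zeros of a monic polynomial with coefficients holomorphic in $z$. Let $I_z$ be the polynomial of degree less than $m$ that interpolates $v$ at the nodes, with multiplicity.

By Hermite's contour formula, the coefficients of $I_z$ are holomorphic in $z$ wherever $v$ is holomorphic at the nodes. The remaining points of $V$ are isolated, and near them Lagrange's formula gives at most polynomial growth. So the coefficients are meromorphic in $V$.

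By Step 2, $I_z(\omega)=A_0(z)+\omega A_1(z)$ for $z\in V\cap V_\infty$. Hence $A_0$ and $A_1$ extend meromorphically to each of $V_+,V_-,V_0$. The sets $V_+$ and $V_-$ are disjoint, while the sets $V_0\cap V_\pm$ are connected and meet $V_\infty$. So the extensions agree, and $A_0,A_1$ are meromorphic in $\C$.

\paragraph{Step 4: proof of (i).}
There is $R>R_0$, independent of $\ell$, such that for $|z|\ge R$ the pole roots lie in $\cU$. Then $A_0$ and $A_1$ have no poles in $|z|\ge R$.

Cover $\{|z|\le R\}$ by compact subsets of $V_+,V_-,V_0$ and $V_\infty$, and take the pole roots as nodes over $V_\infty$. The corresponding nodes form a compact subset of $\C\setminus(\Sigma\cup\cP\cup\{0\})$. It contains a finite set $\mathcal Q_R$ of resonances, which does not depend on $\ell$.

Suppose that $\ell$ also vanishes on the modes at $\mathcal Q_R$. Then $v$ is holomorphic at all these nodes, so $A_0$ and $A_1$ are entire. They vanish at infinity, so they are zero. By \eqref{eq:affine}, $v$ vanishes near $\cP$, and hence the entire function $h$ is zero. Lemma~\ref{lem:dual}(b) and the Hahn--Banach theorem give (i).

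\paragraph{Step 5: proof of (ii).}
Let $\varepsilon_\infty=1$. We show that $R$ can be chosen independently of $\cU$.

For $\Im\omega\ge-1$ and $0\le j\le2$, the cut-off free resolvent has norm $O((1+|\omega|)^{j-1})$ from $L^2$ to $H^j$ \cite[Theorem 3.1]{DZ}. So $\|\cT^\omega\|=O(|\omega|)$ for large $\omega$ in this half-plane. Since $\chi=O(|\omega|^{-2})$, the half-plane contains no large resonance. It follows that there is $R_1>R_0$ such that, for $|z|\ge R_1$, at least two roots over $z$ are not resonances:
\begin{itemize}
\item if $z>0$, take the two large roots;
\item if $z<0$, take two roots near Lorentz poles, by Lemma~\ref{lem:sector}(b);
\item if $z\notin\R$, take a large root with $\Im\omega\ge-1$ and the root $\zeta_{p_0}(z)$. The latter is not imaginary, so Lemma~\ref{lem:imag} applies.
\end{itemize}
By Step 2, the functions $A_0$ and $A_1$ can be computed from these two roots. Hence they have no poles in $|z|\ge R_1$, and Step 4 holds with $R=R_1$ for every $\cU$.

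Let $(\Omega_n)$ enumerate $\mathcal Q_{R_1}$ and the resonances in a small fixed neighbourhood of $\cP$. Let $Z_N$ be the closed span of the $\cM(\Omega_n)$ with $n>N$, and let $\cM_0$ be the span of the modes at $\mathcal Q_{R_1}$. Every tail of the sequence contains all the resonances of some neighbourhood of $\cP$. So the closed subspace $Z_N+\cM_0$ equals $\cS$. The decreasing spaces $Z_N$ therefore have codimension at most $\dim\cM_0$, and they are eventually constant. Lemma~\ref{lem:series} gives the expansion. The same argument applies to the electric parts in $\cE$. \qed

\subsection{The case of a Drude ball}

The hypothesis $J\ge1$ cannot be removed.

\begin{proposition}\label{prop:ball}
Let $J=0$, and let $D$ be a ball. There is a non-zero divergence-free $f\in L^2_{\rm comp}(\R^3)$ such that $(f,E)=0$ for every mode $(E,H)$. Since $\overline f\in\cE$, the electric parts of the modes are not dense in $\cE$.
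\end{proposition}

\begin{proof}
After scaling, $D$ is the unit ball. Let $r=|x|$ and $Y(x)=x\times(0,0,1)/r^2$. The fields $w(r)Y$ are divergence-free, and
\[
\curl\curl(wY)=(\Lambda w)Y,\qquad\Lambda=-\partial_r^2+2r^{-2}.
\]
The regular solution of $\Lambda\psi=z\psi$ and the outgoing solution of $\Lambda\xi=\omega^2\xi$ are
\[
\psi(z,r)=\frac1z\Big(\frac{\sin(\sqrt z\,r)}{\sqrt z\,r}-\cos(\sqrt z\,r)\Big)=\frac{r^2}{3}+O(r^4),\qquad\xi(\omega,r)=\Big(\frac1r-\partial_r\Big)e^{i\omega r}.
\]
We construct a source $f=\phi(r)Y$ whose response is entire in $\omega$.

\emph{The interior source.} Let $\tau=\sqrt{\varepsilon_\infty}$. Take $\beta\in L^2(0,\tau+1)$ such that $M(\omega)=\int\beta(t)e^{i\omega t}\dd t$ vanishes at $p_0$. Set $m(z)=M(\zeta_{p_0}(z))$. With integrals over the circle $|\sigma|=2R_0$, define for $r\le1$
\[
\phi(r)=-\frac1{2\pi i}\oint m(\sigma)\psi(\sigma,r)\dd\sigma,\qquad
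w(\omega,r)=M(\omega)\psi(\kappa,r)+\frac1{2\pi i}\oint m(\sigma)\frac{\psi(\sigma,r)-\psi(\kappa,r)}{\kappa-\sigma}\dd\sigma,
\]
where $\kappa=\kappa(\omega)$. Then $(\Lambda-\kappa)w=\phi$. Since $m(\infty)=0$, Cauchy's formula gives, for $|\kappa|>2R_0$,
\begin{equation}\label{eq:w}
w=\big(M(\omega)-m(\kappa)\big)\psi(\kappa,r)+U(\kappa,r),\qquad U(z,r)=\frac1{2\pi i}\oint\frac{m(\sigma)\psi(\sigma,r)}{z-\sigma}\dd\sigma .
\end{equation}
The first term vanishes identically near $p_0$, so $w$ is entire in $\omega$. If $\phi=0$ on $(0,1)$, then $w=0$ by Lemma~\ref{lem:rigid}, and $M=3\lim_{r\to0}w/r^2=0$. So $\beta\ne0$ implies $\phi\neq0$.

\emph{Choice of $\beta$.} Fix a large $\rho$. The function $m\circ\kappa$ is holomorphic for $|\omega|\ge\rho$ and vanishes at infinity. For $\Im\omega>\rho$ it therefore equals $\int_0^\infty(\mathcal K\beta)(t)e^{i\omega t}\dd t$, where
\[
(\mathcal K\beta)(t)=-\frac1{2\pi}\oint_{|\omega|=\rho}m(\kappa(\omega))e^{-i\omega t}\dd\omega .
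\]
On the hyperplane $M(p_0)=0$, restriction to $L^2(0,\tau)$ is surjective with infinite-dimensional kernel, and $\mathcal K$ is compact into $L^2(0,\tau)$. Compact perturbations preserve the index of a semi-Fredholm operator \cite[Theorem IV.5.26]{Kato}. So the equation $\beta=\mathcal K\beta$ on $(0,\tau)$ has an infinite-dimensional space of solutions.

Let $F(\omega)=(\xi\,\partial_rw-w\,\partial_r\xi)|_{r=1}$. We choose a non-zero solution $\beta$ that also satisfies the two linear conditions $\phi(1)=0$ and $F'(0)=0$.

\emph{The exterior source.} We have $U(z,r)=-\phi(r)/z+O(z^{-2})$. So for large $\omega$, \eqref{eq:w} and $\phi(1)=0$ give
\[
e^{-i\omega}F(\omega)=\big(M(\omega)-m(\kappa(\omega))\big)\,O(e^{\tau|\Im\omega|})+O(|\omega|^{-1}).
\]
By the choice of $\beta$, the function $e^{-i\tau\omega}(M-m\circ\kappa)$ is in the Hardy space $H^2$ of $\{\Im\omega>\rho+1\}$. Thus $e^{-i\omega}F$ is in this Hardy space too, and it is entire of exponential type. By the Paley--Wiener theorem, $F(\omega)=\int_1^Rb(r)e^{i\omega r}\dd r$ for some finite $R$ and some $b\in L^2(1,R)$.

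For $r>1$ set $\phi(r)=r^{-1}\int_1^r t\,b(t)\dd t$. It vanishes for $r\ge R$, because $F'(0)=0$. Integration by parts gives $\int_1^R\phi\,\xi\dd r=F$. Continue $w$ to $r>1$ as a $C^1$ solution of $(\Lambda-\omega^2)w=\phi$. Since $\partial_r(\xi\,\partial_rw-w\,\partial_r\xi)=-\phi\xi$, the function $w$ is a multiple of $\xi$ for $r\ge R$.

For $\Im\omega>0$, the field $u=\omega^2wY$ is therefore the decaying solution of
\[
(\curl\curl-\omega^2)u=\omega^2(f+\chi1_Du).
\]
So $L(\omega)(u|_D)=(\cG^\omega f)|_D$, and this identity continues analytically in $\omega$. As $u|_D$ is entire, Lemma~\ref{lem:dual}(a) completes the proof.
\end{proof}

\section{Time domain expansion}

\subsection{Main result}

In this section $J\ge0$, and neither Condition~\ref{cond:pec} nor Condition~\ref{cond:metal} is assumed.

Consider a dipole at $y\in D^e$ with moment $\varphi(t)\mathbf d$, where $\varphi\in C_0^\infty(\R)$ and $\mathbf d\in\R^3$. With $\widehat\varphi(\omega)=\int\varphi(t)e^{i\omega t}\dd t$, its field at frequency $\omega$ is $E^{\rm in}(\omega)=\widehat\varphi(\omega)\cG^\omega[\mathbf d\,\delta_y]$. The scattered field in the time domain is
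\begin{equation}\label{eq:sca}
(E^{\rm sca},H^{\rm sca})(x,t)=\frac1{2\pi}\int_\R e^{-i\omega t}(\cG^\omega,\cH^\omega)[q(\omega)](x)\dd\omega,\qquad q=\chi L^{-1}\big(E^{\rm in}|_D\big).
\end{equation}
The integral runs over all frequencies. Its convergence is checked in Lemma~\ref{lem:q}.

\begin{theorem}[Expansion outside the particle]\label{theo:time}
For every particle $D$ and every permittivity \eqref{eq:eps}, the resonances near $p_0$ form an infinite sequence of purely imaginary simple poles $\Omega_n\to-i\Gamma_0$. It has the following properties.
\begin{enumerate}
\item[(i)] There are modes $(E_n,H_n)\in\cM(\Omega_n)$ such that
\[
(E^{\rm sca},H^{\rm sca})(x,t)=\sum_{n=1}^\infty(E_n,H_n)(x)\,e^{-i\Omega_nt}\qquad\text{for all }x\in D^e,\ t\in\R .
\]
The series converges with brackets, uniformly on $K\times[t_0,\infty)$ for every compact $K\subset D^e$ and every $t_0\in\R$.
\item[(ii)] Every $E\in\cE$ is, outside the particle, the sum of a series of electric parts of these modes. It converges with brackets in $L^2$ of every bounded subset of $D^e$.
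\end{enumerate}
Both statements remain true if any finite number of the $\Omega_n$ are discarded.
\end{theorem}

\begin{remark}
The expansion in (i) holds before, during and after the passage of the pulse. It needs no renormalisation of the modes. The last assertion of the theorem shows that the expansion is far from unique: outside the particle the modes are infinitely redundant.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:time}}

\begin{lemma}\label{lem:q}
The function $q:\R\to X$ in \eqref{eq:sca} is continuous and rapidly decreasing.
\end{lemma}

\begin{proof}
Let $\omega$ be real and non-zero. By \eqref{eq:passive} we have $\omega\Im\gamma>0$, and by \eqref{eq:plane} we have $\omega\Im\langle\cT^\omega e,e\rangle\le0$. Hence $\chi L^{-1}=-(\gamma-\cT^\omega)^{-1}$ exists and has norm at most $1/|\Im\gamma|$. This bound grows at most polynomially at infinity, while $\widehat\varphi$ decreases rapidly. At $\omega=0$ we have $E^{\rm in}(0)|_D\in W$. By Proposition~\ref{prop:mero}, $L^{-1}(E^{\rm in}|_D)$ vanishes at $0$, which cancels the simple pole of $\chi$.
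\end{proof}

We now prove the theorem. Fix a small disc about $p_0$ in the lower half-plane, in which Lemma~\ref{lem:imag} applies. Let $\Omega_n$ be the resonances in this disc. We shall use the following fact.

\medskip
\noindent$(*)$ \emph{Let $h$ be $X$-valued and holomorphic near $p_0$, with $(\Delta+\omega^2)h(\omega)=0$ in $D$. If $L^{-1}h$ is holomorphic at all but finitely many $\Omega_n$, then $h=0$.}
\medskip

Indeed, $u=L^{-1}h$ is holomorphic at $p_0$ by Proposition~\ref{prop:remove}. It satisfies $(\Delta+\kappa)u=0$ by \eqref{eq:interior}, so it vanishes by Lemma~\ref{lem:rigid}. Taking for $h$ a plane wave, we see that the sequence $(\Omega_n)$ is infinite.

Fix $K$, $t_0$ and $N$. Let $C_0$ be the Banach space of continuous $\C^6$-valued functions on $K\times[t_0,\infty)$ that tend to zero at infinity. It contains the modal waves $(E,H)e^{-i\Omega_nt}$, $(E,H)\in\cM(\Omega_n)$. By Lemma~\ref{lem:q} and the Riemann--Lebesgue lemma, it also contains the field \eqref{eq:sca}.

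A functional on $C_0$ is a pair $(\mu,\mu')$ of finite vector measures. Suppose that it annihilates the modal waves with $n>N$. Define measures on $K$, and a field in $D$, by
\[
f(\omega)=\int e^{-i\omega t}\mu(\cdot,\mathrm dt),\qquad f'(\omega)=\int e^{-i\omega t}\mu'(\cdot,\mathrm dt),\qquad h(\omega)=\big(\cG^\omega f(\omega)+\cH^\omega f'(\omega)\big)\big|_D .
\]
Since $t\ge t_0$, the $X$-valued function $h$ is holomorphic for $\Im\omega<0$ and continuous for $\Im\omega\le0$. Since $K\cap\overline D=\emptyset$, it satisfies $(\Delta+\omega^2)h=0$ in $D$.

For $a\in X$, the integral of $e^{-i\omega t}(\cG^\omega a,\cH^\omega a)$ against $(\mu,\mu')$ is $(h(\omega),a)$. So for $n>N$, the vector $h(\Omega_n)$ annihilates the range of the residue of $L^{-1}$ at $\Omega_n$. This residue is symmetric and the pole is simple, so $L^{-1}h$ is holomorphic at $\Omega_n$. By $(*)$, $h$ vanishes near $p_0$, and hence in the closed lower half-plane.

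The functional therefore annihilates the modal waves for all $n$. By Fubini's theorem it also annihilates \eqref{eq:sca}. By the Hahn--Banach theorem, all these fields lie in the closed span of the modal waves with $n>N$. This holds for every $K$, $t_0$ and $N$. Lemma~\ref{lem:series}, applied with the topology of uniform convergence on the sets $K\times[t_0,\infty)$, proves (i).

For (ii), let $f\in L^2_{\rm comp}$ vanish in $D$ and annihilate the electric parts of the modes with $n>N$. Lemma~\ref{lem:dual}(a) and $(*)$ give $\cG^\omega f=0$ in $D$ for all $\omega$. By Lemma~\ref{lem:dual}(b), $f$ annihilates $\cE$. We conclude again by the Hahn--Banach theorem and Lemma~\ref{lem:series}. Since $N$ was arbitrary in both parts, the last assertion follows. \qed

\section{Concluding remarks}

For a metal, the poles of the permittivity determine the region in which the quasi-normal modes span the fields. The Drude pole alone gives completeness outside the particle, in space and in time. One additional Lorentz term gives completeness inside and outside simultaneously, for any Lipschitz shape. The Drude ball shows that this term is needed.

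Several questions remain. We give no bound on the coefficients or on the number of modes needed for a given accuracy, so the expansions may be unstable in computations. We do not know whether the discrete set of sizes excluded by Condition~\ref{cond:pec} is really exceptional. We also do not know whether part (ii) of Theorem~\ref{theo:main} holds when $\varepsilon_\infty\neq1$.

\appendix

\section{Properties of the integral operators}\label{app:operators}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
(a) The operator $\Pi=-\cG^0$ is the Fourier multiplier $\xi\xi^\top/|\xi|^2$. It is the orthogonal projection of $L^2(\R^3)$ onto gradients. So $\cT^0$ vanishes on $X_0$, and $\langle\cT^0e,e\rangle=\|\Pi e\|^2$.

Let $e=\nabla\phi\in W$, where $\phi$ has mean zero on each component of $D$. Extend $\phi$ to $\widetilde\phi\in H^1(\R^3)$ with $\|\nabla\widetilde\phi\|\le c\|e\|$. Then
\[
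\|e\|^2=\langle\Pi e,\nabla\widetilde\phi\rangle\le c\|\Pi e\|\|e\|,
\]
which gives the lower bound.

Next write $\Pi e=\nabla\psi$. The function $\psi$ is harmonic in $D$. Since $D^e$ is connected and Lipschitz, $\psi|_{D^e}$ has an extension to $D$ whose gradient has norm at most $c\|\nabla\psi\|_{L^2(D^e)}$. By Dirichlet's principle, $\|\nabla\psi\|_{L^2(D)}$ obeys the same bound. Hence $\|\nabla\psi\|_{L^2(D)}\le\vartheta\|\Pi e\|$ for a fixed $\vartheta<1$. Then $\|\Pi e\|^2=\langle e,\nabla\psi\rangle\le\vartheta\|e\|\|\Pi e\|$, which gives the upper bound.

(b) The operator $C(\omega)$ is convolution with
\[
g^\omega I+\nabla\nabla n^\omega,\qquad n^\omega=\omega^{-2}\big(g^\omega-g^0-i\omega/4\pi\big).
\]
Both $n^\omega$ and $g^\omega-g^i$ have the form $|x|F_1(\omega,|x|^2)+F_2(\omega,|x|^2)$ with $F_1,F_2$ entire. Multiply them by a smooth cut-off equal to $1$ near $\overline D-\overline D$. Their Fourier transforms are then $O((1+|\xi|)^{-4})$, and that of the cut-off kernel of $C(\omega)$ is $O((1+|\xi|)^{-2})$. This gives the Hilbert--Schmidt property and the first bound in \eqref{eq:C}.

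A field $b\in X_0$ is orthogonal to gradients, so $\langle C(\omega)e,b\rangle=\langle g^\omega*e,b\rangle$. The Fourier transform of $g^i$ is $(1+|\xi|^2)^{-1}$. Hence
\[
\langle C(\omega)e,b\rangle-\langle e_0,b\rangle_{H^{-1}}=\langle(g^\omega-g^i)*e_0,b\rangle+\langle g^\omega*e_1,b\rangle,
\]
and the second bound follows.
\end{proof}

\end{document}
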